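# The maximal length of a safe and string stable vehicle platoon under sensor errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how long a vehicle platoon can be when distances and velocities are measured with bounded errors. All distances must stay in a given corridor, and all velocities must stay near the velocity range of the leader. The maximal length is finite for every controller that uses only information from ahead, even with absolute velocity measurements, unlimited communication and exact knowledge of the leader's motion. We determine its logarithm up to a constant factor, and its exact growth exponent when only one of the two requirements is relaxed. Both are attained by a memoryless controller without communication whose spacing policy is a staircase. One fixed staircase has logarithmic velocity overshoot, whereas a fixed linear predecessor-following controller has overshoot at least of the order of the square root of the platoon length.

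**Index terms.** Vehicle platoons, string stability, guaranteed safety, measurement errors, fundamental limitations, decentralized control.

## I. Introduction

A platoon controller has to keep the vehicles apart, keep the platoon together, and prevent velocity perturbations from growing along the string [1]. Whether this can be done uniformly in the number $N$ of vehicles depends on the available information.

The classical negative results concern relative measurements. Linear predecessor following with constant spacing is string unstable [2]. Farnam and Sarlette [3] extended this to homogeneous nonlinear discrete-time controllers with local communication. Their theorem excludes measurements of the absolute velocity. Such measurements and communication are the standard remedies [4]–[6].

Several recent nonlinear designs use the absolute velocity to combine string stability with safety. Berger and Besselink [7] keep all distances in a prescribed corridor by funnel control. They obtain velocity bounds independent of $N$ under a decay condition on the masses. Theodosis et al. [8] prove safety and $L^p$ string stability for a nonlinear time-headway controller. Trakas et al. [9] treat input constraints and obtain a speed limit and a link-wise velocity estimate, whose offset adds up linearly along the string. All three results assume exact measurements.

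We determine what survives when the measurements are inexact. Let $a$ and $b$ bound the distance and velocity errors. Let $M$ be the width of the distance corridor, and let $\Gamma$ be the permitted velocity overshoot. The maximal platoon length $N^*$ is governed by

$$
\mu=\frac{M}{4a}+\frac12,\qquad \nu=\frac{\Gamma}{2b},\qquad
\alpha=\min\{\mu,\nu\},\qquad \beta=\max\{\mu,\nu\}. \tag{1}
$$

Optimizing over all causal controllers that use information from ahead, we prove the following.

- For large $\alpha$, $\log N^*$ is of order $\alpha\log(2\beta/\alpha)$. Moreover, $N^*$ is always finite, so the objectives of [7] cannot be met for all $N$, however small the errors are.
- For fixed $\Gamma$, the narrowest possible corridor has width $\Theta(N^{1/\lfloor\nu\rfloor})$. For fixed $M$, the least possible overshoot is $\Theta(N^{1/\lfloor\mu\rfloor})$. Here the fixed parameter $\nu$ or $\mu$ is a non-integer greater than one.
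- A memoryless controller without communication attains all of these orders.

This answers, in the present setting, the question raised in [3] of how much can be gained from nonlinear control and from communication.

The closest methods come from gradient clock synchronization, where clocks play the role of positions. Fan and Lynch [10] proved lower bounds by repeatedly shifting executions in an undetectable way. Lenzen, Locher and Wattenhofer [11] showed that the optimal offset between neighbors is logarithmic in the network diameter, with a base determined by the admissible clock rates. Their result is an analogue of our law for fixed $M$, with the exponent determined up to a constant factor. We borrow the shifting idea and the use of a family of potentials from this literature.

There, however, information flows in both directions, and bounded rates are compatible with logarithmic offsets. Our law for fixed $\Gamma$ shows that this fails when information flows one way. The two new ingredients are a strict subadditivity inequality, which exploits causality in both time and vehicle index, and a convexity argument that couples excess distance with burstiness in the sense of Cruz [12].

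### A. Nomenclature

We write $r^+=\max\{r,0\}$ and $\operatorname{sat}(r)=\max\{-1,\min\{r,1\}\}$. The relation $f=\Theta(g)$ means that $f/g$ eventually lies between two positive constants. Solutions of differential equations are locally absolutely continuous.

### B. Vehicle dynamics

As in [7], a leader with position $x_0$ and velocity $v_0=\dot x_0$ is followed by vehicles

$$
\dot x_i=v_i,\qquad m_i\dot v_i=u_i-f_i(t,x_i,v_i)+d_i(t),\qquad i=1,\dots,N. \tag{2}
$$

Each $f_i$ is measurable in $t$ and locally Lipschitz in $(x,v)$, locally uniformly in $t$. The vehicles may differ, subject to

$$
0<m_i\le\bar m,\qquad |f_i(t,x,v)|\le\bar f+\bar\rho v^2,\qquad |d_i(t)|\le\bar d, \tag{3}
$$

where $\bar m,\bar d>0$ and $\bar f,\bar\rho\ge0$. This covers gravity, drag and smoothed rolling friction.

Let $s_i=x_{i-1}-x_i$. Vehicle $i$ measures

$$
(\hat s_i,\hat v_i,\hat r_i)=(s_i,\ v_i,\ v_{i-1}-v_i)+n_i,\qquad
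|n_{i,1}|\le a,\quad |n_{i,2}|,|n_{i,3}|\le b, \tag{4}
$$

where $a,b>0$. The initial state is fixed as $x_0(0)=0$, $s_i(0)=s^0$ and $v_i(0)=v_0(0)=v^0$.

Fix an interval $[\underline v,\overline v]$ containing $v^0$, possibly a single point. A *scenario* consists of measurable signals $d_i,n_i$ within the above bounds and a leader trajectory $x_0\in C^2$ with bounded acceleration and $v_0(t)\in[\underline v,\overline v]$.

### C. Control objective

Given $d_{\min}<d_{\max}$ and $\Gamma>0$, we consider the following requirements for all followers, times and scenarios:

- **(O1)** safety: $s_i\ge d_{\min}$;
- **(O2)** cohesion: $s_i\le d_{\max}$;
- **(O3)** bounded overshoot: $\underline v-\Gamma\le v_i\le\overline v+\Gamma$;
- **(O4)** decentralization: $u_i(t)$ depends only on the current measurement of vehicle $i$.

Put $M=d_{\max}-d_{\min}$ and $d_*=(d_{\min}+d_{\max})/2$. Unless stated otherwise, $s^0=d_*$. Practical velocity string stability in the sense of [7] means $\|v_i\|_\infty\le C_1+C_2\|v_0\|_\infty$ uniformly in $i$ and $N$. It implies (O3) with $\Gamma$ independent of $N$.

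Our negative results do not assume (O4). A *look-ahead controller* is any family of maps that determine $u_i(t)$ from $t$, from $x_0|_{[0,t]}$, and from the measurements of vehicles $1,\dots,i$ on $[0,t]$. We only require well-posedness: for every scenario, $j\le N$ and $T>0$, the closed loop of the first $j$ followers has exactly one solution on $[0,T]$. The maps may be discontinuous, may depend on $i$ and $N$, and may use unlimited memory and force.

Let $N^*$ be the supremum of all $N$ for which some look-ahead controller achieves (O1)–(O3) for every platoon satisfying (3).

### D. Organization of the present paper

Section II introduces the controller. Section III states and proves the bounds on $N^*$. Section IV evaluates them, and Section V lists what remains open.

## II. Decentralized control design

Let $V:\mathbb R\to\mathbb R$ be nondecreasing with Lipschitz constant $L$, and let $\eta>0$. We use

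$$
\boxed{\begin{aligned}
U_i&=\bar d+\bar f+\bar\rho\,(|\hat v_i|+b)^2+\bar mL\,(|\hat r_i|+b),\\
u_i&=U_i\operatorname{sat}\!\big((V(\hat s_i)-\hat v_i)/\eta\big).
\end{aligned}} \tag{5}
$$

This law satisfies (O4). With $b'=b+\eta$, its purpose is to keep $(s_i,v_i)$ in

$$
\mathcal F_V=\{(s,v): V(s-a)-b'\le v\le V(s+a)+b'\},
$$

which takes the place of the performance funnel in [7]. The map $V$ is an optimal velocity function as in [13]. Functions with several steps have been used to model multi-phase traffic [14]. Here the steps serve to stop the accumulation of errors.

Choose $a'>a$, $D>2a'$, $\delta>2b'$ and $g_0,c_0\in\mathbb R$. For $k\in\mathbb Z$ put

$$
g_k=g_0+kD,\quad g_k'=g_{k-1}+2a',\quad c_k=c_0+k\delta,\quad c_k'=c_k-2b', \tag{6}
$$

and define

$$
\theta=\Big(\frac{D}{2a'}-1\Big)\Big(\frac{\delta}{2b'}-1\Big).
$$

The *periodic staircase* $V_\infty$ is the continuous function that equals $c_k-b'$ on $[g_k'-a,g_k+a]$ and is affine between these intervals. Each connecting ramp has width $2(a'-a)$. For $(s,v)\in\mathcal F_{V_\infty}$, monotonicity gives

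$$
s\le g_k\ \Longrightarrow\ v\le c_k, \tag{7}
$$

$$
s\ge g_k'\ \Longrightarrow\ v\ge c_k'. \tag{8}
$$

For a prescribed corridor and an integer $K\ge1$, take

$$
g_0=d_*-a',\qquad c_0=\overline v,\qquad D=\frac{M/2+a'}{K},\qquad \delta=\frac{\Gamma}{K}. \tag{9}
$$

The *finite staircase* $V_K$ equals $\min\{V_\infty(s),c_K-b'\}$ for $s\ge d_*+a'-a$. It is extended continuously so that it is affine for $|s-d_*|\le a'-a$ and satisfies

$$
V_K(d_*+s)+V_K(d_*-s)=\underline v+\overline v. \tag{10}
$$

Note that $g_K=d_{\max}$ and $c_K=\overline v+\Gamma$.

## III. Main results

Recall (1), and set

$$
\kappa=\max\{2a,\ \bar m b^2/\bar d\},\qquad C=4\kappa/a .
$$

**Theorem 3.1.**

(i) *Let $K$ be an integer with $1\le K<\alpha$, and let*

$$
N<\Big[\Big(\frac{\mu}{K}-1\Big)\Big(\frac{\nu}{K}-1\Big)\Big]^K. \tag{11}
$$

*If $a'-a$ and $\eta$ are sufficiently small, then (5) with $V=V_K$ has a unique global solution and achieves (O1)–(O4) for every platoon satisfying (3). The inputs are bounded uniformly over vehicles, times and scenarios.*

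(ii) *Let $\alpha\ge1$, let $k$ be an integer with $\alpha-1<k\le2\alpha$, and put $\varepsilon=k+1-\alpha$. If a look-ahead controller achieves (O1)–(O3), then*

$$
N\le\frac{C}{\varepsilon}\Big(\frac{43\,k\beta}{\varepsilon^2}\Big)^k. \tag{12}
$$

*This holds already for $f_i=0$ and known masses, and for any $s^0$. It remains true if $\mu,\nu$ are replaced by larger numbers.*

**Corollary 3.2.**

(i) *$N^*$ is always finite. If $\alpha\ge3$, then*

$$
(4\beta/\alpha)^{\alpha/6}-1\ \le\ N^*\ \le\ C\,(86\beta/\alpha)^{2\alpha}.
$$

(ii) *If $\nu>1$ is fixed and not an integer, the infimal feasible corridor width for $N$ vehicles is $\Theta(N^{1/\lfloor\nu\rfloor})$.*

(iii) *If $\mu>1$ is fixed and not an integer, the infimal feasible overshoot for $N$ vehicles is $\Theta(N^{1/\lfloor\mu\rfloor})$.*

(iv) *Let $f_i=0$ and $\underline v=\overline v=v^0>0$. For every corridor there is $N_0$ such that, if $N\ge N_0$, every look-ahead controller achieving (O1) and (O2) brings some follower to a standstill in some scenario.*

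Assertion (iv) says that a traffic jam cannot be excluded even behind a leader whose velocity is constant and known to everyone.

The next result shows that the controller need not know $N$ or the velocity range of the leader.

**Theorem 3.3.** *Let $\theta>1$, $\lambda=D/\delta$ and $v^0=V_\infty(s^0)$. Under (5) with $V=V_\infty$, every platoon satisfying (3) has a unique global solution. For all scenarios, $i\ge1$ and $t\ge0$,*

$$
\inf v_0-\delta(2+\log_\theta i)\le v_i(t)\le\sup v_0+\delta(2+\log_\theta i), \tag{13}
$$

$$
|s_i(t)-g_0-\lambda(v_i(t)-c_0)|\le2D. \tag{14}
$$

*Among look-ahead controllers that maintain the time-headway condition (14), logarithmic growth of the overshoot is optimal.*

We first prove two lemmas. The first removes the masses and forces from the problem.

**Lemma 3.4.** *If $(s^0,v^0)\in\mathcal F_V$, then (2), (4), (5) has a unique global solution, and $(s_i(t),v_i(t))\in\mathcal F_V$ for all $i\ge1$ and $t\ge0$.*

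*Proof.* The closed loop is measurable in time and locally Lipschitz in the state, so it has a unique maximal solution. Put $e=v_i-V(s_i+a)-b'$. Whenever $e>0$,

$$
V(\hat s_i)-\hat v_i\le V(s_i+a)-v_i+b<-\eta,
$$

and hence $u_i=-U_i$. By (3) and (4), $U_i\ge|d_i|+|f_i|+m_iL|\dot s_i|$. Thus $\dot v_i\le-L|\dot s_i|$ and $\dot e\le0$ almost everywhere on $\{e>0\}$. Since $e(0)\le0$, we obtain $e\le0$. The lower boundary is treated in the same way.

Consequently $|v_i|\le L|s_i|+\text{const}$, and Grönwall's inequality excludes finite escape. ∎

The second lemma is purely kinematic. It shows that each step of the staircase multiplies the admissible platoon length by $\theta$.

**Lemma 3.5.** *Let $x_0,\dots,x_N$ be $C^1$ functions with $v_0\le c_0$ and $s_i(0)\le g_1'$. Suppose that all pairs $(s_i(t),v_i(t))$, $i\ge1$, satisfy (7) for $0\le k\le K$ and (8) for $1\le k\le K$. If $N<\theta^K$, then $s_i\le g_K$ and $v_i\le c_K$ for all $i\ge1$.*

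*Proof.* Fix $T>0$ and define

$$
\begin{aligned}
A(g)&=\max\{x_i(t)-x_j(t)-g(j-i):\ 0\le i\le j\le N,\ 0\le t\le T\},\\
B(c)&=\max\{x_i(t)-x_i(t')-c(t-t'):\ 0\le i\le N,\ 0\le t'\le t\le T\}.
\end{aligned}
$$

Both functions are nonnegative, nonincreasing and convex. The slopes of $A$ lie in $[-N,0]$. We use that a maximum or minimum of finitely many $C^1$ functions is locally Lipschitz and almost everywhere has the derivative of an active function.

*Step 1: We show that $B(c_k)\le A(g_k)$ for $0\le k\le K$.* Fix $i$ and put

$$
p(t)=\max_{0\le j\le i}\big[x_j(t)-g_k(i-j)\big].
$$

If $j\ge1$ is a maximizer, comparison with $j-1$ gives $s_j\le g_k$, so $v_j\le c_k$ by (7). Also $v_0\le c_k$. Hence $\dot p\le c_k$ almost everywhere. For $t'\le t\le T$ it follows that

$$
x_i(t)\le p(t)\le p(t')+c_k(t-t')\le x_i(t')+A(g_k)+c_k(t-t').
$$

*Step 2: We show that $A(g_k')\le B(c_k')$ for $1\le k\le K$.* Fix $i<j$ and $t\le T$, and put

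$$
p(\cdot)=\min_{i\le l\le j}\big[x_l(\cdot)-g_k'(j-l)\big].
$$

The index $i$ is a minimizer at time zero, because all initial distances are at most $g_k'$. Let $t'$ be the last time in $[0,t]$ at which it is a minimizer. On $(t',t]$ every minimizer $l$ exceeds $i$. Comparison with $l-1$ gives $s_l\ge g_k'$, so $v_l\ge c_k'$ by (8). Therefore

$$
x_j(t)\ge p(t)\ge x_i(t')-g_k'(j-i)+c_k'(t-t').
$$

This yields $x_i(t)-x_j(t)-g_k'(j-i)\le B(c_k')$.

*Step 3: We show that the slopes of $A$ shrink by the factor $\theta$ at each level.* Let

$$
\ell_k=\frac{A(g_{k-1})-A(g_k')}{2a'},\qquad
\ell_k'=\frac{A(g_k')-A(g_k)}{D-2a'}.
$$

Steps 1 and 2 and the convexity of $B$ give

$$
\frac{(D-2a')\ell_k'}{2b'}
\le\frac{B(c_k')-B(c_k)}{2b'}
\le\frac{B(c_{k-1})-B(c_k')}{\delta-2b'}
\le\frac{2a'\ell_k}{\delta-2b'}.
$$

Thus $\ell_k'\le\ell_k/\theta$. Convexity of $A$ gives $\ell_{k+1}\le\ell_k'$, and $\ell_1\le N$. Hence $\ell_K'\le N/\theta^K<1$.

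If $A(g_K)>0$, then a maximizing pair has $j-i\ge1$. Using the same pair at $g_K'$ gives $\ell_K'\ge1$, a contradiction. So $A(g_K)=0$, which means $s_i\le g_K$ on $[0,T]$. Now (7) gives $v_i\le c_K$, and $T$ was arbitrary. ∎

**Proof of Theorem 3.1(i).** As $a'\downarrow a$ and $\eta\downarrow0$, the choice (9) gives $D/(2a')\to\mu/K>1$ and $\delta/(2b')\to\nu/K>1$. We may therefore assume $a'\le2a$, $D>2a'$, $\delta>2b'$ and, by (11), $N<\theta^K$.

We have $V_K(d_*+a)\ge c_1-b'>\overline v$, and so $V_K(d_*-a)<\underline v$ by (10). Thus the initial state lies in $\mathcal F_{V_K}$, and Lemma 3.4 applies.

Implications (7) and (8) hold for $1\le k\le K$ by construction. Implication (7) also holds for $k=0$, since

$$
V_K(g_0+a)+b'=\underline v-\delta+2b'<c_0 .
$$

As $s^0=d_*<g_1'$, Lemma 3.5 gives $s_i\le d_{\max}$ and $v_i\le\overline v+\Gamma$.

For the lower bounds, put $\tilde x_i(t)=(\underline v+\overline v)t-2id_*-x_i(t)$. Then $\tilde s_i=2d_*-s_i$ and $\tilde v_i=\underline v+\overline v-v_i$. By (10), this reflection preserves $\mathcal F_{V_K}$. Lemma 3.5 applied to $\tilde x$ gives $s_i\ge d_{\min}$ and $v_i\ge\underline v-\Gamma$. The input bound follows from (5) and (O3). ∎

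**Proof of Theorem 3.1(ii).** Let $f_i=0$, fix masses $m_i\le\bar m$, and suppose that a look-ahead controller achieves (O1)–(O3). Put $t_*=\bar mb/\bar d$.

*Step 1: We construct undetectable displacements.* Let $\mathcal S$ be a scenario, and let $j\in\{0,\dots,N\}$, $T\ge0$ and $h>0$. Modify $\mathcal S$ by setting $d_i(t)=0$ and $n_i(t)=0$ whenever both $i>j$ and $t>T$. Denote the resulting solution by $\bar x$. By the look-ahead property and uniqueness, $\bar x_i(t)$ agrees with the original solution if $i\le j$ or $t\le T$.

Define

$$
\phi(t)=\frac1{t_*}\int_{t-t_*}^{t}\min\{b(t'-T)^+,h\}\,dt',\qquad
y_i(t)=\min\Big\{1,\frac{a(i-j)^+}{h}\Big\}\phi(t).
$$

Then $0\le\phi\le h$, $0\le\dot\phi\le b$ and $|\ddot\phi|\le\bar d/\bar m$ almost everywhere. Moreover, $y_i(t)=0$ if $i\le j$ or $t\le T$, and

$$
y_i(t)=h\quad\text{if}\quad i\ge j+h/a\ \text{ and }\ t\ge T+t_*+h/b. \tag{15}
$$

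Let $\mathcal S^\pm$ agree with $\mathcal S$, except that for $i>j$ and $t>T$,

$$
d_i=\pm m_i\ddot y_i,\qquad
n_i=\mp\big(y_{i-1}-y_i,\ \dot y_i,\ \dot y_{i-1}-\dot y_i\big).
$$

These signals obey (3) and (4). Under $\mathcal S^\pm$, the trajectory $\bar x\pm y$ produces the same measurements as $\bar x$, hence the same inputs, and it satisfies (2). By uniqueness, it is the solution for $\mathcal S^\pm$.

*Step 2: We introduce worst-case displacement functions.* Let $X(r,t)$, $r\in[0,N]$, be the piecewise linear interpolation of the points $(i,x_i(t))$. For $z=(\sigma,\tau)\in[0,N]\times[0,\infty)$, call

$$
\Delta=X(r,t+\tau)-X(r+\sigma,t)
$$

a difference of type $z$. Define

$$
F_+(z)=\sup\Delta-d_*\sigma-\overline v\tau,\qquad
F_-(z)=d_*\sigma+\underline v\tau-\inf\Delta,
$$

where the extrema are over all scenarios, $r\in[0,N-\sigma]$ and $t\ge0$. By (O1)–(O3),

$$
F_\pm(\sigma,\tau)\le M\sigma/2+\Gamma\tau. \tag{16}
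$$

Below, $F$ denotes either function.

*Step 3: We show that, for $z_1=(\sigma_1,\tau_1)$ and $z_2=(\sigma_2,\tau_2)$ with $\sigma_1+\sigma_2\le N$,*

$$
F(z_1)+F(z_2)\ge F(z_1+z_2)+2\min\{b\tau_1,a\sigma_2\}-2\kappa. \tag{17}
$$

Take a scenario and a difference $\Delta=X(P_2)-X(P_1)$ of type $z_1+z_2$, where

$$
P_1=(r+\sigma_1+\sigma_2,\,t),\qquad P_2=(r,\,t+\tau_1+\tau_2).
$$

Put $Q=(r+\sigma_2,\,t+\tau_1)$. Then $X(Q)-X(P_1)$ has type $z_1$, and $X(P_2)-X(Q)$ has type $z_2$. Hence $F$ is subadditive. This proves (17) if $h:=\min\{b\tau_1,a\sigma_2\}-\kappa\le0$.

If $h>0$, apply Step 1 with $j=\lceil r\rceil$ and $T=t$. The values at $P_1$ and $P_2$ are unchanged. By the definition of $\kappa$,

$$
\tau_1\ge t_*+h/b,\qquad \lfloor r+\sigma_2\rfloor-j\ge\sigma_2-2\ge h/a.
$$

By (15), the value at $Q$ under $\mathcal S^\pm$ is therefore $\bar X(Q)\pm h$, where $\bar X$ interpolates $\bar x$.

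Evaluate the difference of type $z_1$ under $\mathcal S^+$ and the difference of type $z_2$ under $\mathcal S^-$. Their sum is $\Delta+2h$. With the scenarios exchanged, the sum is $\Delta-2h$. Taking the supremum and the infimum over $\Delta$ proves (17) for $F_+$ and $F_-$, respectively.

*Step 4: We iterate (17).* Let $q,R\ge2$ and $k\ge1$ be integers. Suppose that, for $z=(\sigma,\tau)$, the numbers $a\sigma$ and $b\tau$ equal $w$ and $w/q$ in some order.

If $a\sigma=w$, use (17) with $z_1=lz/R$ and $z_2=z/R$. If $b\tau=w$, exchange $z_1$ and $z_2$. In both cases, for $1\le l<R$,

$$
F(lz/R)+F(z/R)\ge F((l+1)z/R)+\frac{2w}{R}\min\{l/q,1\}-2\kappa .
$$

Summing over $l$ gives

$$
RF(z/R)\ge F(z)+2w(1-q/R)-2\kappa R .
$$

Apply this to $z,z/R,\dots,z/R^{k-1}$, and use (16) at $z/R^k$. The result is

$$
\frac{M\sigma}{2}+\Gamma\tau\ \ge\ F(z)+2kw\Big(1-\frac qR\Big)-2\kappa\sum_{l=1}^kR^l. \tag{18}
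$$

In the next two steps we use $\sum_{l=0}^kR^l\le2R^k$ and write

$$
E=k+1-\frac{kq}{R}-\frac{2\kappa R^k}{aN}.
$$

*Step 5: We show that*

$$
\mu+\nu/q\ge E. \tag{19}
$$

Apply Step 1 to a leader with constant velocity $v^0$, taking $j=0$, $T=0$ and $h=aN$. At $t_1=t_*+aN/b$, the platoon length $x_0(t_1)-x_N(t_1)$ is larger by $2aN$ under $\mathcal S^-$ than under $\mathcal S^+$.

Now change the leader after $t_1$. Its mean velocity on $[t_1,t_1+\tau]$ can be made arbitrarily close to $\overline v$ in $\mathcal S^-$ and to $\underline v$ in $\mathcal S^+$. By causality, the positions at $t_1$ are unaffected. Hence

$$
F_+(N,\tau)+F_-(N,\tau)\ge2aN .
$$

Take $z=(N,aN/(bq))$, so that $w=aN$, and choose the sign for which $F(z)\ge aN$. Dividing (18) by $2aN$ gives (19).

*Step 6: We show that*

$$
\nu+2\mu/q\ge E. \tag{20}
$$

For every $T\ge0$ we have $|F(N,T)|\le MN/2$. The upper estimate follows from the corridor and $v_0\in[\underline v,\overline v]$. For the lower estimate, take a leader that eventually travels at $\overline v$ if $F=F_+$, and at $\underline v$ if $F=F_-$.

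Put $\tau=aN/b$. Apply (17) with $z_1=(0,\tau)$ and $z_2=(N,l\tau)$, average over $l=0,\dots,n-1$, and let $n\to\infty$. The terms $F(N,l\tau)$ telescope, leaving

$$
F(0,\tau)\ge2aN-2\kappa .
$$

Let $\sigma=N/q\le N/2$. For each $r\in[0,N]$, either $r+\sigma\le N$ or $r-\sigma\ge0$. So any difference of type $(0,\tau)$ becomes one of type $(\sigma,\tau)$ by moving one endpoint along the platoon. This adds a number in $[d_{\min}\sigma,d_{\max}\sigma]$. Thus

$$
F(\sigma,\tau)\ge2aN-2\kappa-M\sigma/2 .
$$

Insert this into (18) with $w=aN$ and divide by $2aN$. Since $M/(2a)\le2\mu$, we obtain (20).

*Step 7: We choose $q$ and $R$.* Inequalities (19) and (20) imply $\alpha+2\beta/q\ge E$. This persists if $\mu,\nu$ are enlarged. Set

$$
q=\lceil8\beta/\varepsilon\rceil,\qquad R=\lceil4kq/\varepsilon\rceil .
$$

Since $\varepsilon\le\alpha+1\le2\beta$, we have $4\le q\le10\beta/\varepsilon$. Since $\varepsilon\le k$, we have $16\le R\le43k\beta/\varepsilon^2$. Finally, $2\beta/q\le\varepsilon/4$ and $kq/R\le\varepsilon/4$, so

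$$
\frac{2\kappa R^k}{aN}\ge\frac{\varepsilon}{2}.
$$

This gives (12). ∎

**Proof of Corollary 3.2.** Finiteness follows from Theorem 3.1(ii), after enlarging $\mu,\nu$ if necessary. Let $\alpha\ge3$. In (11) take $K=\lfloor\alpha/3\rfloor\ge\alpha/6$. The bracket is then at least $4\beta/\alpha$. In (12) take $k=\lfloor2\alpha\rfloor$, so that $\varepsilon>\alpha$. This proves (i).

For fixed non-integer $\alpha>1$, take $K=k=\lfloor\alpha\rfloor$. Both (11) and (12) are then of order $\beta^{\lfloor\alpha\rfloor}$. For large $N$, finiteness forces the parameter that is not fixed to be the larger one. Solving for $\beta$ gives (ii) and (iii).

For (iv), suppose that no follower stops in any scenario. Then the lower half of (O3) holds with $\Gamma=v^0$. Steps 1–4 and 6 for $F_-$ use only this half and the corridor, so (20) holds. Choose $k>\nu$, then $q$ and $R$ with $2\mu/q\le1/4$ and $kq/R\le1/4$. This gives $N\le CR^k$. ∎

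**Proof of Theorem 3.3.** Lemma 3.4 gives the solution, as well as (7) and (8) for all $k$.

Let $l$ be the least integer with $c_l\ge\sup v_0$. Since $V_\infty(g_{l+1}')>c_l\ge V_\infty(s^0)$, we have $s^0<g_{l+1}'$. Apply Lemma 3.5 to the first $i$ followers, with the levels shifted by $l$ and $K=\lfloor\log_\theta i\rfloor+1$. It gives

$$
v_i\le c_{l+K}<\sup v_0+(K+1)\delta .
$$

The graph of $V_\infty$ is point symmetric about the midpoint of any ramp. Reflection, as in the proof of Theorem 3.1(i), gives the lower bound in (13).

If $g_{k-1}<s_i\le g_k$, then (7) yields $\lambda(v_i-c_0)<s_i-g_0+D$. If $g_k'\le s_i<g_{k+1}'$, then (8) yields

$$
\lambda(v_i-c_0)>s_i-g_0-2a'-2\lambda b'>s_i-g_0-2D .
$$

Each of the two situations occurs for some $k$, so (14) holds.

Finally, suppose a look-ahead controller satisfies (14) with overshoot $\Gamma$ behind a leader of constant velocity. It then keeps a corridor of width $2\lambda\Gamma+4D$. In Theorem 3.1(ii), enlarge $\mu$ and $\nu$ to a common integer of order $1+\Gamma$, and take $k$ to be twice that integer. This gives $\log N=O(1+\Gamma)$. ∎

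**Remark 3.6.** A fixed linear predecessor-following controller cannot achieve (13). Consider identical double integrators whose closed-loop transfer function $G$ from $x_{i-1}$ to $x_i$ is real rational and stable, with $G(0)=1$. The errors $n_i=(e_i,0,\dot e_i)$ give $x_i=G(x_{i-1}+e_i)$ in deviation variables.

Take $e_i=a\cos(\omega t+\varphi_i)$ with $\omega=N^{-1/2}$, which is admissible for large $N$. Choose the phases so that all contributions to $v_N$ are aligned. Its steady-state amplitude is then

$$
a\omega\sum_{l=1}^N|G(\mathrm i\omega)|^l .
$$

Since $|G(\mathrm i\omega)|^2$ is smooth and even, $|G(\mathrm i\omega)|=1+O(\omega^2)$. The amplitude is therefore $\Theta(\sqrt N)$, whatever the time headway.

**Remark 3.7.** The impossibility does not depend on the absence of drag. Let $f_i=f_i(t,v)$ have Lipschitz constant $L_f$ on $[\underline v-\Gamma-b,\overline v+\Gamma+b]$, with $L_fb<\bar d$. In Step 1, add $f_i(t,\dot{\bar x}_i\pm\dot y_i)-f_i(t,\dot{\bar x}_i)$ to $d_i$. The proof then applies with $\bar d-L_fb$ in place of $\bar d$. The scenarios may always use a smaller error bound $b$, so the platoon length remains bounded for every $L_f$.

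## IV. Examples

Consider the corridor from 2 m to 15 m used in [7], and let $\Gamma=3$ m/s. The table evaluates the guarantee (11). It applies to all admissible vehicles and leader maneuvers.

| $a$ (m) | $b$ (m/s) | $\mu$ | $\nu$ | length with one step | $K$ | length with $K$ steps |
|---|---|---|---|---|---|---|
| 0.5 | 0.25 | 7 | 6 | 29 | 1 | 29 |
| 0.25 | 0.1 | 13.5 | 15 | 174 | 3 | 2743 |
| 0.1 | 0.05 | 33 | 30 | 927 | 6 | 34 012 223 |

With accurate sensors, the limit on the platoon length is remote, and the additional steps account for most of the guarantee. These values require steep ramps, so the forces in (5) may exceed those of a real vehicle. Wider ramps reduce the forces and also reduce $\theta$.

To illustrate the exact exponents, let $b=0.1$ m/s. For overshoots of $0.3$, $0.5$ and $0.7$ m/s, the narrowest feasible corridor has width $\Theta(N)$, $\Theta(N^{1/2})$ and $\Theta(N^{1/3})$, respectively. No communication from the vehicles ahead changes these exponents.

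## V. Conclusion

Under bounded sensor errors, no look-ahead controller maintains a distance corridor and a velocity band for all platoon lengths. The ratios $M/a$ and $\Gamma/b$ determine the attainable length. A memoryless staircase policy achieves the optimal order of $\log N^*$ and the exact exponents in both limiting regimes.

The constant factor in $\log N^*$ and the exponents at integer values of $\alpha$ remain open, as does a matching design under prescribed input constraints. The impossibility result does not cover absolute positioning of the followers or information from vehicles behind. Its proof also uses errors that change abruptly. Slowly varying errors improve the bounds in clock synchronization [15] and may do so here.
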